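# Mirror and synchronous couplings of geometric Brownian motions: a short proof by time change and gambler's ruin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacka, Mijatović and Širaj determined when the mirror and synchronous couplings of two geometric Brownian motions are optimal over a finite time horizon. We give a short proof of their theorem that uses no partial differential equation, verification theorem or dynamic programming principle. Optimality follows by running one Brownian path on two clocks. Non-optimality follows from the gambler's ruin formula on a small interval. The same time change proves their conjecture on efficient couplings.

## 1. Statement and background

Let $B$ be a Brownian motion on a filtered probability space, and let $\mathcal V$ be the set of all standard Brownian motions of that filtration. For $V\in\mathcal V$ consider

$$dX_t=X_t(\sigma_1\,dB_t+a_1\,dt),\qquad dY_t=Y_t(\sigma_2\,dV_t+a_2\,dt),$$

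where $\sigma_1\sigma_2>0$ and the starting points $x,y>0$ are distinct. The coupling time is $\tau(V)=\inf\{t\ge0:X_t=Y_t\}$. The *mirror coupling* is $V=-B$, and the *synchronous coupling* is $V=B$. Put

$$\epsilon=\operatorname{sgn}(x-y),\qquad z=|\log(x/y)|,\qquad \mu=\epsilon\Big(a_2-a_1+\frac{\sigma_1^2-\sigma_2^2}{2}\Big),\qquad v_\pm=(\sigma_1\pm\sigma_2)^2 .$$

Thus $z>0$ and $0\le v_-<v_+$. The paper [1] normalises to $x>y$, that is, $\epsilon=1$.

**Theorem 1** (Jacka–Mijatović–Širaj [1, Theorem 8]). *Fix any $T>0$ and any distinct starting points.*

*(a) Let $\mu>0$. Then $-B$ does not minimise $\mathbb P(\tau(V)>T)$ over $\mathcal V$. If $v_->0$, then $B$ does not maximise it.*

*(b) Let $\mu\le0$. Then for every $V\in\mathcal V$,*
$$\mathbb P(\tau(-B)>T)\le \mathbb P(\tau(V)>T)\le \mathbb P(\tau(B)>T).$$
*In particular, the two outer probabilities are the optimal values.*

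### Previous work

The only proof of the whole theorem that I know is the one in [1]. It has three steps.

1. A verification argument, and a converse based on Bellman's principle, relate optimality to the sign of the mixed derivative $\Phi_{xy}$ of $\Phi(x,y,t)=\mathbb P_{x,y}(\tau(\mp B)>t)$.
2. The derivatives of $\Phi$ are computed explicitly, in order to check the backward equation and a martingale condition.
3. The sign of $\Phi_{xy}$ is determined, using a Taylor expansion and a Gaussian tail inequality.

Several ideas used below have antecedents. Pestien and Sudderth [2] showed that the probability of reaching a goal is maximised by maximising the ratio of drift to variance. Sudderth and Weerasinghe [3] showed, for processes on an interval, that with a deadline it is optimal to maximise both this ratio and the variance, when that is possible. This is the principle behind (b). Bäuerle and Bayraktar [4] replaced verification by a time change in problems without a deadline. The idea of temporarily reversing the coupling comes from [1]. No result of these four papers is used in the proofs.

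### What is new

Sections 3 and 4 prove Theorem 1 without any of the three steps above. The main point is the proof of (a). Reversing the coupling while the log-distance leaves $(0,2\delta)$ changes the exit probabilities by order $\delta$, but takes time only of order $\delta^2$. This gives a strictly better coupling directly, for each starting pair and each horizon.

Section 5 proves the conjecture stated at the end of [1, §4.2], for which I know no earlier proof. The inefficiency theorem [1, Theorem 9] follows as well. For completeness, Section 6 recovers the discounted and stationary results of [1].

### Standard facts used

We use basic properties of Brownian motion and continuous martingales, such as the strong Markov property, optional stopping and Lévy's characterisation. We also use two textbook results.

**Time change** (Dambis, Dubins–Schwarz; [5, Theorems V.1.6 and V.1.7]). If $M$ is a continuous local martingale with $M_0=0$, then $M_t=W(\langle M\rangle_t)$ for a standard Brownian motion $W$, possibly on an extended probability space.

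**Passage density** ([6, §3.5.C]). For $r,v,\mu>0$, let $H_{r,v}$ be the time at which a Brownian motion started at $r$, with drift $-\mu$ and variance rate $v$, first hits $0$. It is almost surely finite and has density

$$f_{r,v}(s)=\frac{r}{\sqrt{2\pi v s^3}}\exp\Big(-\frac{(r-\mu s)^2}{2vs}\Big),\qquad s>0. \tag{1}$$

## 2. Reduction to one dimension

The coupling time $\tau(V)$ is the first zero of

$$Z_t(V):=\epsilon\log(X_t/Y_t)=z-\mu t-M_t,\qquad M=\epsilon(\sigma_2V-\sigma_1B).$$

In particular, $Z(\mp B)$ is a Brownian motion with drift $-\mu$ and variance rate $v_\pm$.

For general $V$, let $A_t=\langle M\rangle_t=(\sigma_1^2+\sigma_2^2)t-2\sigma_1\sigma_2\langle B,V\rangle_t$. Both processes $\langle B\pm V\rangle_t=2t\pm2\langle B,V\rangle_t$ are nondecreasing, so

$$v_-\,dt\le dA_t\le v_+\,dt. \tag{2}$$

Writing $M_t=W(A_t)$, we have

$$\tau(V)=\inf\{t\ge0:W(A_t)\ge z-\mu t\}. \tag{3}$$

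## 3. Proof of Theorem 1(b)

Call a continuous nondecreasing function vanishing at $0$ a *clock*. When $\mu\le0$, a larger clock can only decrease the right side of (3).

Indeed, let $C\le C'$ be clocks and suppose that $W(C_t)\ge z-\mu t$. By continuity there is $s\le t$ with $C'_s=C_t$. Then

$$W(C'_s)=W(C_t)\ge z-\mu t\ge z-\mu s .$$

Apply this, path by path, to the clocks $v_-t\le A_t\le v_+t$. It gives

$$\inf\{t:W(v_+t)\ge z-\mu t\}\ \le\ \tau(V)\ \le\ \inf\{t:W(v_-t)\ge z-\mu t\}.$$

The left side has the law of $\tau(-B)$, and the right side has the law of $\tau(B)$. ∎

## 4. Proof of Theorem 1(a)

Let $V^\circ\in\{-B,B\}$ be the coupling under consideration, and let $v>0$ be the variance rate of $Z(V^\circ)$. Let $w$ be the variance rate of $Z(-V^\circ)$. It suffices to find $V\in\mathcal V$ such that

$$\mathbb P(\tau(V)>T)-\mathbb P(\tau(V^\circ)>T)\quad\text{is nonzero and has the sign of } w-v. \tag{4}$$

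**Step 1: starting close to zero.** Start a Brownian motion with drift $-\mu$ at a small $\delta>0$. Give it variance rate $c\in\{v,w\}$ until the time $\rho$ at which it leaves $(0,2\delta)$, and variance rate $v$ afterwards. Let $Q_c(t)$ be the probability that it has not hit $0$ by time $t$.

*Claim. For all sufficiently small $\delta$ and all $t\in[T/2,T]$, the difference $Q_w(t)-Q_v(t)$ is nonzero and has the sign of $w-v$.*

If $w=0$ and $\delta<\mu T/2$, then $Q_w(t)=0<Q_v(t)$. So assume $w>0$.

Let $E$ be the event that the exit is at $2\delta$. The hitting time of $0$ has the law of $\rho+\mathbf 1_EH$, where $H$ is a copy of $H_{2\delta,v}$ independent of $(\rho,E)$. We need one fact about each of $E$, $\rho$ and $H$.

* The function $r\mapsto e^{2\mu r/c}$ turns the process stopped at $\rho$ into a bounded martingale. This gives the gambler's ruin formula
$$p_c:=\mathbb P(E)=\frac1{1+e^{2\mu\delta/c}}=\frac12-\frac{\mu\delta}{2c}+o(\delta).$$

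* On $\{\rho>n\delta^2\}$, the first $n$ increments over time steps $\delta^2$ all have modulus less than $2\delta$. For the motion with rate $c$, these increments are independent Gaussians of variance $c\delta^2$. Hence $\mathbb P(\rho>n\delta^2)\le\theta^n$, where $\theta=\mathbb P(\sqrt c\,|B_1|<2)<1$. In particular, $\mathbb P(\rho>\delta^{3/2})=o(\delta^2)$.

* By (1), for $\delta\le1$ the density of $H$ on $[T/4,2T]$ lies between two positive constant multiples of $\delta$.

The last two facts give, uniformly in $t\in[T/2,T]$ as $\delta\to0$,

$$0\le Q_c(t)-p_c\,\mathbb P(H>t)\le \mathbb P(\rho>\delta^{3/2})+\mathbb P(t-\delta^{3/2}<H\le t)=o(\delta^2).$$

Subtracting the case $c=v$ from the case $c=w$, we get

$$Q_w(t)-Q_v(t)=(p_w-p_v)\,\mathbb P(H>t)+o(\delta^2).$$

Here $p_w-p_v\sim\frac{\mu(w-v)}{2vw}\,\delta$. Also $\mathbb P(H>t)\ge\mathbb P(T<H<2T)$, which is at least a positive constant times $\delta$. The first term therefore dominates, and the claim follows.

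**Step 2: the better coupling.** Fix $\delta<z$ for which the claim holds. Let $S$ be the first time $Z(V^\circ)$ hits $\delta$. This happens before $\tau(V^\circ)$, and $\mathbb P(S\le T/2)>0$ by (1).

If $S\le T/2$, reverse the coupling from time $S$ until $Z$ leaves $(0,2\delta)$. Formally, put

$$R=\inf\{t\ge S:|Z_t(-V^\circ)-Z_S(-V^\circ)|=\delta\}\quad\text{on }\{S\le T/2\},$$

put $R=S$ otherwise, and define

$$V_t=\int_0^t\big(1-2\cdot\mathbf 1_{(S,R]}(s)\big)\,dV^\circ_s .$$

By Lévy's characterisation, $V\in\mathcal V$. By the strong Markov property of $B$ at $S$,

$$\mathbb P(\tau(V)>T)-\mathbb P(\tau(V^\circ)>T)=\mathbb E\big[Q_w(T-S)-Q_v(T-S);\ S\le T/2\big].$$

The claim now gives (4). ∎

**Remark.** The one case not covered by Theorem 1 is the maximisation problem with $\mu>0$ and $v_-=0$. There $\tau(B)=z/\mu$ is deterministic, while $\mathbb P(\tau(-B)>T)>0$ for every $T$. So $B$ is a maximiser if and only if $T<z/\mu$, as noted in [1].

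## 5. The efficiency conjecture

Following [1], call $V$ *efficient for minimisation* if

$$\liminf_{t\to\infty}\frac1t\log\mathbb P(\tau(V)>t)=\liminf_{t\to\infty}\frac1t\log\inf_{V'\in\mathcal V}\mathbb P(\tau(V')>t).$$

*Efficiency for maximisation* is defined with $\sup_{V'}$ in place of $\inf_{V'}$. Note that the competing coupling may depend on $t$.

For $\mu\le0$, Theorem 1(b) shows that $-B$ is efficient for minimisation and $B$ for maximisation. It was conjectured in [1] that the two couplings exchange roles when $\mu>0$.

**Theorem 2.** *Let $\mu>0$. With the conventions $\log0=-\infty$ and $\mu^2/0=\infty$,*

$$\lim_{t\to\infty}\frac1t\log\inf_{V\in\mathcal V}\mathbb P(\tau(V)>t)=\lim_{t\to\infty}\frac1t\log\mathbb P(\tau(B)>t)=-\frac{\mu^2}{2v_-},$$

$$\lim_{t\to\infty}\frac1t\log\sup_{V\in\mathcal V}\mathbb P(\tau(V)>t)=\lim_{t\to\infty}\frac1t\log\mathbb P(\tau(-B)>t)=-\frac{\mu^2}{2v_+}.$$

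*Thus $B$ is efficient for minimisation and $-B$ is efficient for maximisation. Since the two rates differ, neither coupling is efficient for the other problem.*

**Proof.** Integrating (1) gives, for fixed $r,v>0$,

$$\mathbb P(H_{r,v}>t)=\exp\Big(-\frac{\mu^2t}{2v}+o(t)\Big). \tag{5}$$

This yields the rates for $\tau(\mp B)$, except when $v_-=0$. In that case $\tau(B)=z/\mu$, and the whole first line of the theorem is immediate. It remains to prove matching bounds that are uniform in $V$.

*Upper bound.* If $\tau(V)>t$, then $\min_{u\le v_+t}W(u)<z-\mu t$ by (2) and (3). For $t\ge z/\mu$, the reflection principle therefore gives

$$\mathbb P(\tau(V)>t)\le2\,\mathbb P\big(W(v_+t)>\mu t-z\big)\le\exp\Big(-\frac{(\mu t-z)^2}{2v_+t}\Big).$$

*Lower bound, for $v_->0$.* Consider the independent events

$$E_1=\{W(u)<z/2-\mu u/v_-\ \text{ for all }u\in[0,v_-t]\},$$

$$E_2=\{W(u)-W(v_-t)<z/2\ \text{ for all }u\in[v_-t,v_+t]\}.$$

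Suppose both occur, and let $s\le t$. If $A_s\le v_-t$, then

$$W(A_s)<z/2-\mu A_s/v_-\le z/2-\mu s .$$

Otherwise $v_-t<A_s\le v_+t$, and

$$W(A_s)<W(v_-t)+z/2<z-\mu t\le z-\mu s .$$

In both cases $Z_s(V)>0$. Hence $\tau(V)>t$ on $E_1\cap E_2$, and by the reflection principle

$$\mathbb P(\tau(V)>t)\ge\mathbb P(E_1)\,\mathbb P(E_2)=\mathbb P(H_{z/2,v_-}>t)\;\mathbb P\Big(\sqrt{(v_+-v_-)t}\,|B_1|<z/2\Big).$$

The right side does not depend on $V$. Its second factor is of order $t^{-1/2}$, so by (5) it equals $\exp(-\mu^2t/(2v_-)+o(t))$. ∎

## 6. The discounted and stationary criteria

The following is equivalent to [1, Theorem 1 and Proposition 5]. The discounted part is proved by the martingale argument of [1], written in the single variable $Z$.

**Proposition 3.** *For all $\mu\in\mathbb R$, $q>0$ and $V\in\mathcal V$,*

$$\mathbb E\,e^{-q\tau(B)}\le\mathbb E\,e^{-q\tau(V)}\le\mathbb E\,e^{-q\tau(-B)},$$

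$$\mathbb P(\tau(B)<\infty)\le\mathbb P(\tau(V)<\infty)\le\mathbb P(\tau(-B)<\infty).$$

**Proof.** Let $v\in\{v_-,v_+\}$. If $v=0$ and $\mu\le0$, then $\tau(B)=\infty$ and the lower bound is trivial. Otherwise choose $k>0$ with $vk^2/2+\mu k=q$, and put $U_t=e^{-qt-kZ_t(V)}$. Itô's formula gives

$$dU_t=kU_t\,dM_t+\tfrac12k^2U_t\,(dA_t-v\,dt).$$

The stopped process $U_{t\wedge\tau(V)}$ takes values in $[0,1]$, starts at $e^{-kz}$ and tends to $e^{-q\tau(V)}$. By (2), it is a supermartingale if $v=v_+$ and a submartingale if $v=v_-$. It is a martingale if $v=v_\pm$ and $V=\mp B$. Taking expectations proves the first line, and letting $q\downarrow0$ proves the second. ∎
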